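\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{redrule}{Rule}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\fol}{\mathsf{fol}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\mc}{\mathsf{mc}}
\newcommand{\obs}{\mathbf{obs}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FID}{\textsc{$\F$-Immersion Deletion}}
\newcommand{\collapse}{\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}}

\title{Linear kernels in linear time for edge deletion to\\
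immersion-closed classes of bounded tree-cut width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For a finite family $\F$ of graphs, \FID{} asks whether $k$ edge deletions can rid a given graph of all immersions of members of $\F$. Giannopoulou et al.~[ICALP 2017] found a linear kernel when $\F$ contains a planar subcubic graph and all its members are connected. They left open whether connectivity is needed. We show that it is not. For every finite $\F$ containing a planar subcubic graph, and inputs with $n$ vertices and $m$ edges, we obtain:
\begin{itemize}
\item a linear kernel in time $\Oh(n+m)$, and so an exact algorithm with running time $2^{\Oh(k)}+\Oh(n+m)$;
\item a $(5+\eps)$-approximation in time $\Oh(n+m)$; and
\item a linear bound, with a computable constant, on the size of the immersion obstructions.
\end{itemize}
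The earlier kernel takes time $\Oh(m^4n^3\log m)$, and the earlier approximation ratio depends on $\F$.
We also show that the remaining assumption cannot be dropped. If the members of $\F$ are connected and each has two vertices of degree at least four, as for $\F=\{K_5\}$, then there is no kernel of size $\Oh(k^{2-\eps})$ unless $\collapse$. If $\F$ has subcubic members but none of them is planar, then some obstructions have quadratic size.
\end{abstract}

\section{Introduction}

\paragraph*{Hitting minors.}
In \textsc{$\F$-Minor Deletion} one has to delete at most $k$ vertices so that no member of the fixed finite family $\F$ remains as a minor. When $\F$ contains a planar graph, Fomin et al.~\cite{FLMS} gave a constant-factor approximation and a polynomial kernel. The degree of the polynomial must grow with $\F$ unless $\collapse$~\cite{GJLS}.

Disconnected members of $\F$ are a recurring difficulty in this area. The usual method replaces a \emph{protrusion}, a simple part of the graph with a small boundary, by an equivalent part of constant size. If a disjoint union $H_1\uplus H_2$ is forbidden, such a part need not exist: a protrusion may need no deletions or arbitrarily many, depending on what survives elsewhere. For instance, the linear kernels of Kim et al.~\cite{Kim} on topological-minor-free graphs were extended to disconnected forbidden minors only recently, by Sharma and W\l{}odarczyk~\cite{SW}.

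\paragraph*{Hitting immersions.}
The edge counterpart of this problem was introduced by Giannopoulou, Pilipczuk, Raymond, Thilikos, and Wrochna~\cite{GPRTW}. Call a multigraph \emph{$\F$-free} if it contains no member of $\F$ as a (weak) immersion. A \emph{solution} for $G$ is a set $S\subseteq E(G)$ such that $G-S$ is $\F$-free, and $\OPT_\F(G)$ is the least size of a solution, or $\infty$ if there is none. In \FID{} we ask whether $\OPT_\F(G)\le k$. We write $\obs_k(\F)$ for the set of immersion-minimal graphs with $\OPT_\F>k$.

The results of~\cite{GPRTW} rest on two assumptions: some member of $\F$ is planar and subcubic, and all members are connected. Under them, that paper gives a kernel with $\Oh(k)$ edges in time $\Oh(m^4n^3\log m)$, and an approximation with a ratio depending on $\F$ in time $\Oh(m^3n^3\log m)$. It also shows, by a non-constructive argument, that the graphs in $\obs_k(\F)$ have $\Oh(k)$ edges; a constructive version is announced there, and the case of bounded cutwidth is treated in~\cite{cutwidth}.

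By a theorem of Wollan~\cite{Wollan}, the first assumption says exactly that $\F$-free graphs have bounded tree-cut width. The authors of~\cite{GPRTW} remove the second assumption from their approximation algorithm, and pose its removal from the kernel as an open problem. They also ask what happens without the first assumption. To our knowledge their bounds have not been improved. In a related direction, Gupta et al.~\cite{Gupta} gave a $(3+\eps)$-approximation for edge deletion to classes of bounded treewidth, whose running time is exponential in the maximum degree of the input.

\paragraph*{Our results.}
We remove the connectivity assumption and at the same time bring the running time down to linear. Below, $|G|$ and $\|G\|$ are the numbers of vertices and edges of $G$. All algorithms are deterministic, and hidden constants may depend on $\F$ and $\eps$.

\begin{theorem}[Linear kernels and obstructions]\label{thm:ker}
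Let $\F$ be a finite family of graphs that contains a planar subcubic graph. There are a constant $c_\F$, computable from $\F$, and an algorithm that, given $(G,k)$, runs in time $\Oh(|G|+\|G\|)$ and either correctly reports a NO-instance of \FID{} or returns an equivalent instance $(G',k)$, where $G'$ is an immersion of $G$ and $|G'|+\|G'\|\le c_\F(k+1)$.
Moreover, the problem can be solved in time $2^{\Oh(k)}+\Oh(|G|+\|G\|)$, and every graph in $\obs_k(\F)$ has at most $c_\F(k+1)$ edges.
\end{theorem}

In fact we prove a statement about \emph{every} finite family $\F$. In linear time one can reduce to size $\Oh(k+\ell+1)$, where $\ell$ is the edge deletion distance of the input from any fixed bound on the tree-cut width (Theorem~\ref{thm:general}). The kernel also leads to an approximation ratio that is independent of~$\F$, with no restriction on degrees.

\begin{theorem}[Approximation]\label{thm:apx}
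Let $\F$ be a finite family of graphs that contains a planar subcubic graph, and let $\eps>0$. Given a graph $G$ that has a solution, one can find a solution of size at most $(5+\eps)\cdot\OPT_\F(G)$ in time $\Oh(|G|+\|G\|)$.
\end{theorem}

Some of these problems are APX-hard~\cite{Gupta}, so an approximation scheme is not to be expected. Our last result shows that Theorem~\ref{thm:ker} fails if either of the words ``planar'' and ``subcubic'' is omitted.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $\F$ be a non-empty finite family of graphs.
\begin{enumerate}[(a)]
\item If $\F$ contains a subcubic graph but no planar subcubic graph, then $\obs_k(\F)$ contains a graph with $\Omega(k^2)$ edges.
\item Suppose that every member of $\F$ is connected and has at least two vertices of degree at least four. Then for no $\eps>0$ does \FID{} admit a polynomial-time compression to $\Oh(k^{2-\eps})$ bits, unless $\collapse$.
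\end{enumerate}
\end{theorem}

Let $\theta_j$ consist of two vertices and $j$ parallel edges. Unless $\collapse$, the problem for $\F=\{K_j\}$ therefore has a linear kernel exactly when $j\le4$, and for $\F=\{\theta_j\}$ exactly when $j\le3$.

\paragraph*{Our techniques.}
As shown in~\cite{GPRTW}, two things make a YES-instance large: protrusions, and \emph{bouquets} of parallel edges or of other small identical parts attached to the same two vertices. For disconnected forbidden graphs, neither can be reduced by looking at it alone. Take $\F=\{\theta_2\uplus\theta_2\}$. The graph $\theta_N$ is $\F$-free, but two disjoint copies of it require $N-1$ deletions.

We therefore reduce a part only when the graph contains \emph{witnesses}, that is, similar parts which a solution of size $k$ cannot all destroy. If a solution spends much on the reduced part, then it is cheaper to cut off that part together with a few surviving witnesses. This exchange is the edge version of an argument of Sharma and W\l{}odarczyk~\cite{SW}. They apply it to a decomposition into $\Oh(k)$ protrusions, which bouquets rule out here. Nor can we keep $k$ witnesses for a bouquet, because each may have $k$ edges.

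The main new step is to group bouquets into \emph{clusters}. Each cluster has a scale $N$ at which its size is $\Oh(N)$, destroying it costs $\Omega(N)$, and cutting it off costs a small fraction of $N$. Witnesses of total size $\Oh(k)$ then suffice. A counting argument shows that a large YES-instance has either many copies of one constant-size protrusion or many edges in such clusters. Both are easy to find, so the kernelization computes no decomposition and no approximate solution. It removes a constant fraction of the edges in each round, in the manner of the reduction algorithms of~\cite{BF,FLMRS}.

After kernelization we can afford an additive error that is a small fraction of the number of edges. Two runs of a local search from~\cite{Gupta} then lead to a graph of bounded treewidth, which gives Theorem~\ref{thm:apx}. Theorem~\ref{thm:lower}(b) comes from composing instances of three-terminal cut in a triangular grid.

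\paragraph*{Application: immersion-closed parameters.}
Let $\mathbf p$ be a graph parameter that does not increase under taking immersions and is unbounded on walls. For each $j$, the class $\{G:\mathbf p(G)\le j\}$ has finitely many immersion obstructions~\cite{RS23}. One of them is an immersion of a wall, and hence planar and subcubic. This gives the following.

\begin{corollary}
For every such $\mathbf p$ and every $j$, edge deletion to $\{G:\mathbf p(G)\le j\}$ has a linear kernel and a $(5+\eps)$-approximation, both computable in linear time, and obstructions of linear size.
\end{corollary}

The corresponding result of~\cite{GPRTW} also requires $\mathbf p(G_1\uplus G_2)=\max(\mathbf p(G_1),\mathbf p(G_2))$. We can now take as the target, for example, any finite union of classes covered there, or the graphs of tree-cut width at most $j$ with at most $j$ vertices of degree greater than $j$.

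\paragraph*{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and states the decomposition theorem that we use. Section~\ref{sec:prot} develops the replacement and exchange arguments. The kernel is constructed in Section~\ref{sec:ker} and the approximation algorithm in Section~\ref{sec:apx}. Section~\ref{sec:obs} proves both bounds on obstructions, and Section~\ref{sec:lower} proves the kernelization lower bound. Open questions are collected in Section~\ref{sec:conc}.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Graphs.}
Graphs may have parallel edges but no loops. Running times refer to the word RAM, with every edge listed separately. For $X\subseteq V(G)$, let $\delta_G(X)$ be the set of edges with exactly one end in $X$, and $\inc_G(X)$ the set of edges with at least one end in $X$. For a subgraph $K$, let $\partial_G K=\inc_G(V(K))\setminus E(K)$. Subscripts are omitted when the graph is clear. A graph is \emph{subcubic} if all degrees are at most three.

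\paragraph*{Immersions.}
A \emph{model} of $H$ in $G$ maps the vertices of $H$ to distinct \emph{branch vertices} of $G$, and the edges of $H$ to pairwise edge-disjoint paths joining the corresponding branch vertices. If a model exists, $H$ is an \emph{immersion} of $G$. Edge-disjoint walks serve equally well, since they can be shortened to paths. In particular, the relation is transitive.

If $G'$ has a model in $G$ and $S$ is a solution for $G$, then the edges of $G'$ whose paths meet $S$ form a solution for $G'$. Therefore
\begin{equation}\label{eq:mono}
\OPT_\F(G')\le\OPT_\F(G)\qquad\text{whenever $G'$ is an immersion of $G$.}
\end{equation}
We abbreviate $\OPT_\F$ to $\OPT$, and write $\OPT_W$ and ``$W$-free'' for the family $\{W\}$.

\paragraph*{Tree-cut decompositions.}
It is convenient to view a decomposition as a laminar family $\LL$ of non-empty vertex sets. The \emph{children} of $A\in\LL$ are its maximal proper subsets in $\LL$. The \emph{bag} $\beta(A)$ consists of the vertices of $A$ that lie in no child. A child $A'$ of $A$ is \emph{neat} if $|\delta(A')|\le2$ and every edge of $\delta(A')$ has an end in $\beta(A)$.

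\begin{proposition}[\cite{GPRTW}, building on \cite{Wollan,GKS}]\label{prop:dec}
For every planar subcubic graph $W$ there is an integer $b\ge2$, computable from $W$, such that every $W$-free graph has a laminar family $\LL$ with the following properties. Its maximal members are the vertex sets of the components. Every $A\in\LL$ induces a connected subgraph, satisfies $|\delta(A)|\le b$ and $|\beta(A)|\le b$, and has at most $b$ children that are not neat.
\end{proposition}

This restates the two corollaries on neat decompositions in~\cite[Section~3.3]{GPRTW}, applied to a wall that contains $W$ as an immersion. They provide a rooted tree-cut decomposition with bags and adhesions of size at most a computable $b_0$, in which every subtree induces a connected graph and every node has at most $2b_0+1$ non-neat children. Let $\LL$ consist of the non-empty vertex sets of rooted subtrees, each represented by the deepest node that gives it, and put $b=2b_0+1$. We use $\LL$ only in the analysis.

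\medskip
In Sections~\ref{sec:prot} and~\ref{sec:ker}, $\F$ is an arbitrary finite family and $W$ is a planar subcubic graph, not necessarily in $\F$. Let $h\ge1$ bound the numbers of vertices and edges of every member of $\F$, take $b$ from Proposition~\ref{prop:dec}, and set
\[
r=2b,\qquad d=4h+3r,\qquad t=(h+1)r.
\]
A \emph{constant} in these sections is a number computable from $\F$ and $W$.

\section{Protrusions}\label{sec:prot}

\subsection{Pieces and folios}

A \emph{$j$-piece} is a graph with $j$ numbered vertices of degree at most one, called \emph{ports}. Its other vertices are \emph{inner}. Graphs are $0$-pieces. Models and isomorphisms between $j$-pieces must map each port to the port with the same number.

Let $P$ be a $j$-piece, and let $y_1,\dots,y_j$ be vertices of a piece $Y$, not necessarily distinct. We form $Y\oplus P$ by identifying the $i$-th port of $P$ with the \emph{attachment} $y_i$, for each $i$, and discarding loops. The ports of $Y\oplus P$ are those of $Y$; in all our uses they keep degree at most one.

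For a set $X$ of inner vertices of a piece $R$, let $R\langle X\rangle$ be the piece with inner vertices $X$ and edges $\inc(X)$ in which every edge of $\delta(X)$ ends in its own port. Then $R=(R-X)\oplus R\langle X\rangle$. A \emph{petal} of $R$ is either a piece $R\langle X\rangle$ with $|\delta(X)|\le 2$, or an edge of $R$ regarded as a $2$-piece. \emph{Removing} a petal means deleting its edges and inner vertices. Petals are \emph{disjoint} if they share no edges and no inner vertices.

\begin{definition}
A piece is \emph{small} if it has at most $h$ inner vertices and at most $h$ edges between inner vertices. The \emph{folio} $\fol(P)$ is the set of small pieces, up to isomorphism, that have a model in $P$.
\end{definition}

A small $j$-piece has at most $h+j$ edges, so the number of folios of $j$-pieces is bounded by a computable function of $h$ and $j$. The folio of a graph determines whether it is $\F$-free. The next two lemmas adapt standard arguments, used also in~\cite{GPRTW}.

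\begin{lemma}\label{lem:glue}
If $\fol(P)\subseteq\fol(P')$, then $\fol(Y\oplus P)\subseteq\fol(Y\oplus P')$.
\end{lemma}
\begin{proof}
Take a model of a small piece $Q$ in $Y\oplus P$. The edges that a path of the model uses in $P$ form subpaths of $P$, each end of which is a port or an end of the whole path. A subpath with two inner ends is the whole path, and represents an edge between inner vertices of $Q$. Hence all these subpaths, with the ports of $P$ and the branch vertices that are inner in $P$, form a model of a small piece in $P$. Exchange it for a model of the same piece in $P'$. The edges of $Q$ are then represented by edge-disjoint walks in $Y\oplus P'$, and the branch vertices are still distinct.
\end{proof}

\begin{lemma}\label{lem:petals}
Let $R$ be a piece with at most $r$ ports, and consider a family of disjoint petals of $R$ with the same attachments and the same folio. Let $R'$ arise by removing some of them. If $S\subseteq E(R')$ avoids at least $d$ of the remaining ones, then $\fol(R-S)=\fol(R'-S)$.
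\end{lemma}
\begin{proof}
The attachments cut a path into at most three segments, each of which meets at most one petal of the family. So a model of a small piece in $R-S$ uses edges or inner vertices of at most $3(h+r)+h=d$ of these petals. If it uses $j$ removed petals, then it leaves unused at least $j$ remaining petals that avoid $S$. By Lemma~\ref{lem:glue} we can trade the former for the latter, one at a time. The other inclusion is trivial.
\end{proof}

\subsection{Replacing protrusions}

We ask a replacement to behave correctly only when at most $t$ of its edges are deleted. Larger deletion sets will be handled by witnesses.

\begin{definition}
A \emph{protrusion} of $G$ is a set $X\subseteq V(G)$ such that $G[X]$ is connected and $W$-free and $|\delta(X)|\le r$. Its \emph{size} is $|\inc(X)|$.

A piece $P'$ is a \emph{substitute} for $P$ if $P'$ has a model in $P$, $\|P'\|<\|P\|$, and for every $S'\subseteq E(P')$ with $|S'|\le t$ there is $S\subseteq E(P)$ with $|S|\le|S'|$ and $\fol(P-S)\subseteq\fol(P'-S')$.
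\end{definition}

The following lemma shortens a protrusion along linked cuts. This method goes back to Lagergren~\cite{Lagergren} and was used for immersions in~\cite{cutwidth,lean}.

\begin{lemma}\label{lem:subst}
There is a constant $s\ge d$ such that $G\langle X\rangle$ has a substitute whenever $X$ is a protrusion of size at least $s$ in a graph $G$.
\end{lemma}
\begin{proof}
Suppose that $P=G\langle X\rangle$ has no substitute. We bound $\|P\|$. The \emph{signature} of a piece $Q$ is the set of pairs $(|S|,\fol(Q-S))$ with $S\subseteq E(Q)$ and $|S|\le t$. Let $q$ be a constant exceeding the number of signatures of pieces with at most $b+r$ ports. Apply Proposition~\ref{prop:dec} to $G[X]$ to obtain $\LL$. Boundaries below are taken in $P$, so $|\delta(A)|\le b+r$ for $A\in\LL$.

\begin{claim}
If there is a chain of $q^{j+1}$ distinct non-empty subsets of $X$ with boundaries of size at most $j$, then there are $\lambda\le j$ and non-empty sets $A_1\subsetneq\dots\subsetneq A_q\subseteq X$ such that $|\delta(A_i)|=\lambda$ for all $i$, and $|\delta(A)|\ge\lambda$ whenever $A_1\subseteq A\subseteq A_q$.
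\end{claim}
\begin{proof}
We use induction on $j$; the case $j=0$ is trivial. Split the chain into $q^j$ blocks of $q$ consecutive sets. If no block works with $\lambda=j$, then between the first and last set of each block there is a set with boundary of size at most $j-1$. These sets form a chain of length $q^j$.
\end{proof}

Suppose that $\LL$ contains a chain of length $q^{b+r+1}$, and take $\lambda$ and $A_1,\dots,A_q$ from the claim. By Menger's theorem there are $\lambda$ edge-disjoint paths from $A_1$ to $V(P)\setminus A_q$. Each of them crosses each $\delta(A_i)$ exactly once. Number the ports of all the pieces $P\langle A_i\rangle$ according to these paths. For some $i<j$, the pieces $P\langle A_i\rangle$ and $P\langle A_j\rangle$ have the same signature, and the paths give a model of the first in the second.

The first also has fewer edges. Otherwise $\inc(A_i)=\inc(A_j)$, so all edges at $A_j\setminus A_i$ lead to $A_i$. There is such an edge because $G[X]$ is connected, and hence $\delta(A_j)\subsetneq\delta(A_i)$, which is impossible. By Lemma~\ref{lem:glue}, $(P-A_j)\oplus P\langle A_i\rangle$ is now a substitute for $P$. This contradiction shows that the depth of $\LL$ is less than $q^{b+r+1}$.

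Next, $P$ does not have more than $t+d$ disjoint petals, each with an edge, that share their attachments and folio. Indeed, removing one would give a substitute, by Lemma~\ref{lem:petals} with $S=S'$. All but $b+r$ children of any $A\in\LL$ are neat in $G[X]$ and not incident with $\delta(X)$, and these give petals of $P$ attached in $\beta(A)$. Thus $A$ has at most $b+r+(b+b^2)q(t+d)$ children. Since bags have at most $b$ vertices, $|X|$ is bounded by a constant. Parallel edges are petals too, so two vertices are joined by at most $t+d$ edges. This bounds $\|P\|$.
\end{proof}

\subsection{Witnesses}

Here is the exchange argument. Its counterpart for minors and vertex deletion appears in~\cite{SW}.

\begin{lemma}\label{lem:exchange}
Let $K_1,\dots,K_p,M_1,\dots,M_h$ be pairwise vertex-disjoint subgraphs of $G$, and let $S\subseteq E(G)$. Suppose that $\fol(K_i)\subseteq\fol(M_j-S)$ for all $i,j$, and that $(G-S)-\bigcup_iV(K_i)$ is $\F$-free. Then
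\[
S^+=\Bigl(S\setminus\bigcup_iE(K_i)\Bigr)\cup\bigcup_i\partial K_i\cup\bigcup_j\partial M_j
\]
is a solution for $G$.
\end{lemma}
\begin{proof}
The graph $G-S^+$ is the disjoint union of the graphs $K_i$, the graphs $M_j-S$, and a remainder. Suppose it contains a model of $H\in\F$. Every component of $H$ is modelled within one of these parts. If $x$ components lie in the graphs $K_i$, then at most $h-x$ lie elsewhere, so at least $x$ of the graphs $M_j-S$ are unused. Components of $H$ are small. We can therefore move each of the $x$ components to its own unused $M_j-S$. The result is a model of $H$ in $(G-S)-\bigcup_iV(K_i)$, a contradiction.
\end{proof}

\section{Linear kernel}\label{sec:ker}

A transformation of $G$ into $G'$ is \emph{$k$-safe} if $G'$ is an immersion of $G$, and every solution $S'$ for $G'$ with $|S'|\le k$ can be \emph{lifted} in time $\Oh(|G|+\|G\|)$ to a solution for $G$ of size at most $|S'|$. By~\eqref{eq:mono}, the instances $(G,k)$ and $(G',k)$ are then equivalent. This section proves the following.

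\begin{theorem}\label{thm:general}
For every finite family $\F$ and every planar subcubic graph $W$ there is a computable constant $c\ge1$ with the following property. Given $G$ and $k\ge0$, one can perform in time $\Oh(|G|+\|G\|)$ a $k$-safe transformation of $G$ into a graph $G'$ with
\[
|G'|+\|G'\|\le c\cdot(k+1+\OPT_W(G)).
\]
\end{theorem}

We give three reduction rules, and then show that they make substantial progress on every large graph.

\subsection{Bouquets and repeated protrusions}

A \emph{hub} is a vertex of degree at least $s$. A petal of $G$ is \emph{standard} if it is an edge between two hubs, or if it equals $G\langle A\rangle$ for a component $A$ of the graph obtained by deleting all hubs, where $|\delta(A)|\le2$ and $|\inc(A)|<s$. Standard petals are pairwise disjoint and have fewer than $s$ edges.

Two standard petals belong to the same \emph{bouquet} if, for a suitable numbering of ports, they are isomorphic and have the same attachments. The number of petals in a bouquet is its \emph{multiplicity}. Components of $G$ with fewer than $s$ edges, including isolated vertices, form bouquets without attachments. Let $z$ be a constant bounding the number of bouquets whose attachments lie in a given set of at most $b$ hubs. All bouquets can be found in linear time by radix sorting the standard petals.

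\begin{redrule}\label{r:cap}
In every bouquet of multiplicity greater than $k+s$, remove all but $k+s$ petals.
\end{redrule}

Since $s\ge d$, Lemma~\ref{lem:petals} shows that a solution of size at most $k$ remains one when the bouquets are restored. So the rule is $k$-safe. It does not change the set of hubs, and hence afterwards all multiplicities are at most $k+s$. We call such a graph \emph{capped}. A capped graph with $m$ edges has at most $2m+k+s$ vertices.

Put $g=b(s+1)$, and let $L\ge s$ be a constant to be fixed in Lemma~\ref{lem:count}. A \emph{candidate} is a protrusion of size between $s$ and $gL$. Let $p(G)$ be the maximum number of pairwise vertex-disjoint candidates.

\begin{redrule}\label{r:prot}
Choose an inclusion-maximal family of candidates $X$ with pairwise disjoint sets $\inc(X)$. Take a largest subfamily whose pieces $G\langle X\rangle$ are isomorphic. Keep $k+h$ of its members (all, if there are fewer), and replace the piece of every other member by a substitute.
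\end{redrule}

\begin{lemma}\label{lem:r2}
Rule~\ref{r:prot} is $k$-safe, takes linear time, and removes at least $p(G)/c_1-(k+h)$ edges, for a constant $c_1$.
\end{lemma}
\begin{proof}
A candidate is a connected set of at most $gL+1$ vertices, each of degree at most $gL$. So the candidates containing a given vertex can be listed in constant time, and a maximal family is found greedily in linear time. Substitutes exist by Lemma~\ref{lem:subst} and are found by brute force. By maximality, every candidate contains an end of an edge in $\inc(X)$ for some chosen $X$. Thus the family has at least $p(G)/(2gL)$ members. There are constantly many isomorphism types, and every replacement saves an edge. This proves the bound.

Let $S'$ be a solution for the new graph with $|S'|\le k$. For $h$ of the kept candidates $X$, the set $\inc(X)$ avoids $S'$. Let $M_1,\dots,M_h$ be the subgraphs that they induce. Wherever a substitute contains at most $t$ edges of $S'$, put the original piece back, and exchange these edges for the set given by the definition of a substitute. By Lemma~\ref{lem:glue} we still have a solution, and it is no larger.

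Suppose that $j\ge1$ substitutes remain. Put their original pieces back as well, and discard the more than $tj$ solution edges that they contain. Let $K_1,\dots,K_j$ be the subgraphs induced by the corresponding candidates. They are isomorphic to the $M_i$, so Lemma~\ref{lem:exchange} applies. It gives a solution for $G$ at the price of at most $rj+rh\le tj$ additional edges.
\end{proof}

\subsection{Clusters}

Let $\gamma$ be the least power of two with $\gamma\ge16z(h+1)$, and put $\Lambda=2zs\gamma^z$. Neither depends on $L$.

\begin{definition}
Let $N\ge4d$ be a power of two. Consider the subgraph of $G$ formed by all bouquets that have an attachment and have multiplicity at least $N$, together with their attachments. Its components are the \emph{$N$-clusters}. An $N$-cluster $K$ is \emph{tight} if it has at most $b$ hubs,
\[
\|K\|\le\Lambda N,\qquad\text{and}\qquad
\sum_{v\in V(K)}\bigl(\deg_G(v)-\deg_K(v)\bigr)\le\frac{N}{4(h+1)}.
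\]
Its \emph{shape} is the isomorphism type of the graph obtained by keeping $d$ petals of each of its bouquets.
\end{definition}

Only hubs contribute to the sum, and the sum is at least $|\partial K|$. A tight cluster consists of at most $z$ bouquets, so there are constantly many shapes. By Lemma~\ref{lem:petals}, a cluster has the same folio as its shape. Let $w(G)$ be the number of edges that lie in a tight $N$-cluster for some $N$.

Go through the values of $N$ in increasing order, and \emph{select} each tight $N$-cluster that is disjoint from those selected earlier. We call $N$ its \emph{scale}. If $N'\le N$, then an $N$-cluster that meets an $N'$-cluster is contained in it. Hence the selected clusters are vertex-disjoint and have $w(G)$ edges in total.

\begin{redrule}\label{r:cluster}
Choose the shape whose selected clusters have the most edges in total. Let these clusters be $K_1,\dots,K_p$, with scales $N_1\le\dots\le N_p$. Let $j$ be the least index with $N_1+\dots+N_j>2k$, or let $j=p$ if there is none. For every $i>j+h$, remove all but $N_i/2$ petals from each bouquet of $K_i$.
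\end{redrule}

The witnesses are the clusters of smallest scale. This choice ensures that cutting them off is cheap compared with destroying any cluster that we prune.

\begin{lemma}\label{lem:r3}
Rule~\ref{r:cluster} is $k$-safe and takes linear time. In a capped graph it removes at least $w(G)/c_2-c_2(k+1)$ edges, for a constant $c_2$.
\end{lemma}
\begin{proof}
For each bouquet, store its attachments, its number of edges, and its contribution to the degrees of its attachments. At most $\|G\|/N$ bouquets matter for a given $N$. By filtering the list used for the previous value, we find the tight $N$-clusters and their shapes in time $\Oh(\|G\|/N)$. The sum over all powers of two is linear.

The clusters $K_i$ with $i<j$ have at most $2\Lambda k$ edges together. In a capped graph, each of the next $h+1$ has at most $zs(k+s)$ edges. Every later cluster loses at least half of its edges. As there are constantly many shapes, the bound follows.

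For safety we may assume that $p>j+h$. Let $S'$ be a solution for the new graph with $|S'|\le k$. Call $K_i$ \emph{broken} if, in one of its bouquets, fewer than $d$ of the petals present in the new graph avoid $S'$. A broken $K_i$ with $i\le j+h$ contains more than $N_i-d\ge N_i/2$ edges of $S'$. If $j$ of these clusters were broken, we would have $|S'|\ge(N_1+\dots+N_j)/2>k$. So there are $h$ unbroken clusters $M_1,\dots,M_h$ among $K_1,\dots,K_{j+h}$. Each $M_a-S'$ contains a copy of the common shape. Therefore $\fol(K_i)\subseteq\fol(M_a-S')$ for all $i$ and $a$.

Restore the removed petals of all unbroken clusters. By Lemma~\ref{lem:petals}, $S'$ remains a solution. Let $I$ be the set of indices $i>j+h$ for which $K_i$ is broken. If $I$ is empty, we are done. Otherwise apply Lemma~\ref{lem:exchange} in $G$ to the set $S'$, the clusters $K_i$ with $i\in I$, and $M_1,\dots,M_h$. For each $i\in I$, this discards more than $N_i/2-d\ge N_i/4$ edges. Since $N_{j+h}\le N_i$ for $i\in I$, the number of added edges is at most
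\[
\frac{hN_{j+h}}{4(h+1)}+\sum_{i\in I}\frac{N_i}{4(h+1)}\le\sum_{i\in I}\frac{N_i}{4}.
\]
So the resulting solution for $G$ is no larger than $S'$.
\end{proof}

\subsection{The rules make progress}

We now show that candidates and tight clusters account for the size of the graph.

\begin{lemma}\label{lem:count}
There are constants $L$ and $c_3$ such that every capped graph $G$ satisfies
\[
\|G\|\le c_3\bigl(p(G)+w(G)+\OPT_W(G)+k+1\bigr).
\]
\end{lemma}
\begin{proof}
Write $m=\|G\|$, $p=p(G)$, $w=w(G)$, and $\ell=\OPT_W(G)$; we may assume that $\ell$ is finite. Let $S$ be a set of $\ell$ edges such that $G-S$ is $W$-free, and apply Proposition~\ref{prop:dec} to $G-S$ to obtain $\LL$. Degrees and the sets $\inc(\cdot)$ refer to $G$.

Call $A\in\LL$ \emph{light} if $\inc(A)\cap S=\emptyset$ and $|\inc(A)|<s$, and \emph{heavy} otherwise. The parent of a heavy set is heavy, so the heavy sets form a rooted forest $T$. For $A\in T$, let $\tau(A)$ be the union of $\beta(A)$ and the light children of $A$. The sets $\tau(A)$ are pairwise disjoint.

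\begin{claim}\label{cl:T}
$|T|\le10g(\ell+m/L+p)$.
\end{claim}
\begin{proof}
Call $A\in T$ \emph{special} if $\inc(\tau(A))$ meets $S$ or has more than $L$ edges. There are at most $\sigma=2\ell+2m/L$ special nodes. A non-special leaf $A$ of $T$ equals $\tau(A)$. It is heavy and not incident with $S$, so $s\le|\inc(A)|\le L$, and $A$ is a candidate. Hence at most $\sigma+p$ nodes are special or leaves, and at most $\sigma+p$ nodes have two or more children in $T$. Mark all these nodes. The unmarked nodes form at most $2(\sigma+p)$ vertical paths, since each such path ends directly above a marked node.

Take $g$ consecutive nodes on one of these paths. Let $A$ be the top one, and $A'$ the heavy child of the bottom one. The set $U=A\setminus A'$ is the union of their sets $\tau(\cdot)$, each of which is non-empty. Thus $|U|\ge g$, $|\inc(U)|\le gL$, and $U$ is not incident with $S$. It follows that $|\delta_G(U)|\le2b$. Since $(G-S)[A]$ is connected, every component of $G[U]$ has an edge to $A'$, and so there are at most $b$ components. One of them has at least $s+1$ vertices and is a candidate.

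Disjoint stretches of $g$ nodes give disjoint candidates. There are therefore at most $gp+2g(\sigma+p)$ unmarked nodes, and $|T|\le5g(\sigma+p)$.
\end{proof}

For $A\in T$, let $\Phi(A)$ consist of the edges of $G-S$ with both ends in $\beta(A)$, together with $\inc(A')$ for all neat light children $A'$ of $A$. These edges have both ends in $\tau(A)$. The light maximal members of $\LL$ are standard petals without attachments, so they have at most $zs(k+s)$ edges in total. Let $R$ be the set of edges that lie neither in such a member nor in any $\Phi(A)$. An edge of $R$ belongs to $S$, or to $\delta_{G-S}(A)$ for a heavy $A$, or to $\inc(A')$ for a non-neat light child $A'$ of a heavy set. Consequently,
\begin{equation}\label{eq:R}
|R|\le\ell+g|T|.
\end{equation}
Put $\rho(A)=bs^2+|R\cap\inc(\beta(A))|$. Then
\begin{equation}\label{eq:rho}
\sum_{A\in T}\rho(A)\le bs^2|T|+2|R|.
\end{equation}
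The next claim finds a scale for each bag by locating a gap among the multiplicities. Let $\Gamma=1+32zs\gamma^zd(h+1)$.

\begin{claim}\label{cl:gap}
For every $A\in T$, at least $(|\Phi(A)|-\Gamma\rho(A))/(zs)$ edges lie in tight clusters whose hubs all belong to $\beta(A)$.
\end{claim}
\begin{proof}
Write $\rho=\rho(A)$, and let $Z$ be the set of hubs in $\beta(A)$. Let $\B$ be the set of bouquets that have at least one attachment and have all their attachments in $Z$. Thus $|\B|\le z$. Let $\mu$ be the largest multiplicity in $\B$, or $0$ if $\B$ is empty.

The set $\Phi(A)$ is a union of petals attached in $\beta(A)$, each with fewer than $s$ edges. At most $bs$ of them are attached to a vertex that is not a hub. The others are standard, because a light set is connected and contains no hub. So all but $bs^2$ edges of $\Phi(A)$ lie in bouquets of $\B$. In particular, $|\Phi(A)|\le\rho+zs\mu$. Every edge incident with $Z$ is in $\Phi(A)\cup R$, so at most $\rho$ such edges lie outside the bouquets of $\B$.

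If $\mu<32\gamma^zd(h+1)\rho$, then $|\Phi(A)|\le\Gamma\rho$ and there is nothing to prove. Otherwise let $N_0$ be the largest power of two not exceeding $\mu$. The $z+1$ intervals $[N/\gamma,N)$ with $N\in\{N_0,N_0/\gamma,\dots,N_0/\gamma^z\}$ are disjoint, so one of them contains no multiplicity of a bouquet in $\B$. Fix this $N$. It is a power of two, and
\[
\mu\ge N\ge\frac{\mu}{2\gamma^z}\ge16d(h+1)\rho.
\]
Let $J$ be the subgraph formed by the bouquets of $\B$ of multiplicity at least $N$. Each other bouquet of $\B$ has fewer than $N/\gamma$ petals, and a petal has at most two edge ends in $Z$. Taking $\deg_J(v)=0$ for $v\notin V(J)$, we get
\[
\sum_{v\in Z}\bigl(\deg_G(v)-\deg_J(v)\bigr)\le2\rho+\frac{2zN}{\gamma}\le\frac{N}{4(h+1)}.
\]
This is less than $N$, so no bouquet outside $\B$ of multiplicity at least $N$ has an attachment in $Z$. The components of $J$ are therefore $N$-clusters. They are tight, because $|Z|\le b$ and $\|J\|\le zs\mu\le\Lambda N$. Finally, $\|J\|\ge\mu\ge(|\Phi(A)|-\rho)/(zs)$.
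\end{proof}

Bags are disjoint, so Claim~\ref{cl:gap} counts different edges for different $A$. Summing over $T$ gives
\[
m\le zs\cdot w+\Gamma\sum_{A\in T}\rho(A)+|R|+zs(k+s).
\]
By \eqref{eq:R}, \eqref{eq:rho}, and Claim~\ref{cl:T}, the right-hand side is at most $c_0(w+p+\ell+k+1+m/L)$ for an integer constant $c_0$ that does not depend on $L$. We take $L=\max(s,2c_0)$ and $c_3=2c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemmas~\ref{lem:r2}, \ref{lem:r3}, and~\ref{lem:count}, there is a constant $c_4\ge1$ with the following property. If $G$ is capped and neither Rule~\ref{r:prot} nor Rule~\ref{r:cluster} removes more than $x$ edges from it, then $\|G\|\le c_4(x+k+1+\OPT_W(G))$.

Apply Rule~\ref{r:cap}. Then repeat the following round as long as the current number $m$ of edges exceeds $k$. If Rule~\ref{r:prot} or Rule~\ref{r:cluster} removes more than $m/(2c_4)$ edges, apply that rule and then Rule~\ref{r:cap}. Otherwise stop.

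By~\eqref{eq:mono}, $\OPT_W$ never increases. So the final graph has at most $2c_4(k+1+\OPT_W(G))$ edges. It is capped, which also bounds its number of vertices. Every round starts with a capped graph with $m>k$ edges, and hence takes time $\Oh(m)$. Since $m$ decreases geometrically, the total time is linear. The same sum bounds the time needed to lift a solution through all rounds.
\end{proof}

\begin{proof}[Proof of the algorithmic part of Theorem~\ref{thm:ker}]
Apply Theorem~\ref{thm:general} with $W\in\F$, so that $\OPT_W\le\OPT$. If $|G'|+\|G'\|>c(2k+1)$, then $\OPT(G)>k$ and we report a NO-instance. Otherwise $(G',k)$ is the required kernel. To solve the problem, try all subsets of $E(G')$. Each is tested in time $2^{\Oh(k)}$ by trying all choices of branch vertices and all assignments of edges to the at most $h$ paths of a model.
\end{proof}

\section{Approximation with an absolute ratio}\label{sec:apx}

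In this section $W\in\F$. We first approximate with an additive error proportional to the number of edges, and then use the kernel to absorb this error. The basic tool is the local search of Gupta et al.~\cite{Gupta}, in the following form.

\begin{lemma}\label{lem:local}
Let $J$ be a graph of bounded maximum degree with positive integer edge weights $\omega$. Let $\PP$ be a family of connected subgraphs of $J$ of bounded size that contains all one-vertex subgraphs, is closed under taking connected subgraphs, and has a constant-time membership test. Call $S\subseteq E(J)$ \emph{feasible} if all components of $J-S$ belong to $\PP$. Then a feasible set of at most twice the minimum weight can be found in time $\Oh(|J|+\omega(E(J)))$.
\end{lemma}
\begin{proof}
Start with $S=E(J)$. For every $K\in\PP$, the set $(S\setminus E(K))\cup\partial K$ is again feasible. Make such moves as long as one of them decreases the weight. There are at most $\omega(E(J))$ moves. Each affects the gain of constantly many others, so a list of improving moves can be maintained in constant time per move.

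At the end, $\omega(S\cap E(K))\le\omega(\partial K\setminus S)$ for all $K\in\PP$. Let $S^*$ be optimal, and sum over the components $K$ of $J-S^*$. This gives $\omega(S\setminus S^*)\le2\omega(S^*\setminus S)$, and hence $\omega(S)\le2\omega(S^*)$.
\end{proof}

\begin{lemma}\label{lem:additive}
For every fixed $\eta>0$ there is a linear-time algorithm that, given a graph $G$ with $\OPT(G)<\infty$, finds a solution of size at most $5\,\OPT(G)+\eta\|G\|$.
\end{lemma}
\begin{proof}
Let $m=\|G\|$, and let $\alpha$ be the reciprocal of a large integer. Constants in terms of the form $\Oh(\alpha m)$ will depend only on $b$. Among the values $D=\alpha^{-i}$ with $1\le i\le1/\alpha$, choose one for which the vertices with degree in $(\alpha D,D]$ have total degree at most $2\alpha m$. Let $Z$ be the set of vertices of degree greater than $D$, and put $n_0=D/\alpha$. We compare our solution with the following set.

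\begin{claim}\label{cl:plus}
There is $S^+\subseteq E(G)$ with $|S^+|\le\OPT(G)+\Oh(\alpha m)$ such that
\begin{enumerate}[(i)]
\item every component of $G-S^+$ has at most $b$ vertices of $Z$; and
\item every component of $(G-S^+)-Z$ has at most $n_0$ vertices, and at most two edges of $G-S^+$ join it to $Z$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $S$ be an optimal solution, and take $\LL$ for $G-S$ from Proposition~\ref{prop:dec}. Proceeding bottom-up, mark $A\in\LL$ if $\beta(A)$ meets $Z$, or else if more than $n_0$ vertices of $A$ lie in no marked proper subset. There are at most $2m/D$ marks of the first kind and at most $2m/n_0$ of the second. To obtain $S^+$, add to $S$, for every marked $A$, the boundaries in $G-S$ of $A$ and of its non-neat children, and all edges incident with $\beta(A)\setminus Z$.

The boundaries contribute $\Oh(\alpha m)$ edges. The bags of the second kind contribute at most $bD\cdot2m/n_0=2b\alpha m$. By the choice of $D$, those of the first kind contribute at most $b\alpha D\cdot2m/D+2\alpha m$. This proves the size bound. The bags of two marked sets are separated by the boundary of one of them, which gives (i).

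Let $C$ be a component of $(G-S^+)-Z$. Every marked set contains $C$ or is disjoint from it. If no marked set contains $C$, then $C$ has no remaining edge to $Z$, and $|C|\le n_0$ because the maximal member of $\LL$ containing $C$ is unmarked. Otherwise let $A$ be the smallest marked set containing $C$. If $C$ meets $\beta(A)$, it is an isolated vertex of $G-S^+$. If not, then $C$ lies in a single child $A'$ of $A$, as all edges between different children were deleted. This child is unmarked and $C$ avoids its marked subsets. So $|C|\le n_0$, and $C$ has no remaining edge to $Z\cap A'$. At most two edges of $G-S^+$ leave $A'$, which gives (ii).
\end{proof}

The algorithm has three steps. First, split every vertex of $Z$ into copies of degree one. The resulting graph $J_1$ has maximum degree at most $D$. Apply Lemma~\ref{lem:local} with unit weights, allowing the connected subgraphs that have at most two copies and at most $n_0$ other vertices. By (ii), $S^+$ is feasible. We obtain a set $S_1$ with $|S_1|\le2|S^+|$.

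Second, for distinct $u,v\in Z$, call a component of $J_1-S_1$ a \emph{$uv$-link} if it contains a copy of $u$ and a copy of $v$. Let $\omega(uv)$ be the number of $uv$-links; only pairs of positive weight are stored. To \emph{cut} the pair $uv$, delete the edge at the copy of $u$ in every $uv$-link. This costs $\omega(uv)$ edges. Call the pair \emph{weak} if $\omega(uv)<\alpha\max(\deg_G(u),\deg_G(v))$. The other pairs form a weighted simple graph $J_2$ on $Z$ of maximum degree at most $1/\alpha$. Apply Lemma~\ref{lem:local} to $J_2$, allowing the connected subgraphs with at most $b$ vertices. Cut the returned pairs and all weak pairs, and let $S_2$ be the set of deleted edges.

To bound $|S_2|$, partition $Z$ according to the components of $G-S^+$. Every link between different classes contains an edge of $S^+$, so the pairs joining different classes have total weight at most $|S^+|$. By (i), those among them that are not weak form a feasible set in $J_2$. The weak pairs inside classes have total weight at most $\sum_{u\in Z}b\alpha\deg_G(u)\le2b\alpha m$. Hence $|S_2|\le2|S^+|+2b\alpha m$.

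Third, every component of $G-S_1-S_2$ has at most $b$ vertices of $Z$, and deleting them leaves components with at most $n_0$ vertices. This gives a tree decomposition of width at most $b+n_0$. Being a solution is expressible in $\mathbf{MSO}_2$. A minimum edge set with a fixed $\mathbf{MSO}_2$ property can be found in linear time, given a tree decomposition of bounded width~\cite{ALS}. So we can compute an optimal solution $S_3$ for $G-S_1-S_2$, and $|S_3|\le\OPT(G)$.

The solution $S_1\cup S_2\cup S_3$ has size at most $5\,\OPT(G)+\Oh(\alpha m)$. It remains to take $\alpha$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
Write $o=\OPT(G)$. Using the exact algorithm of Theorem~\ref{thm:ker} with $k=0$, we may assume that $o\ge1$. Take $c$ from Theorem~\ref{thm:general}, and choose $\eta$ with $\eta c\le\min(1/4,\eps/43)$.

Let $k_0$ be the least power of two with $k_0\ge\|G\|$, and put $k_i=k_0/2^i$. Let $G_0=G$, and obtain $G_i$ from $G_{i-1}$ by Theorem~\ref{thm:general} with parameter $k_i$. Let $S_i$ be the solution for $G_i$ given by Lemma~\ref{lem:additive}. Stop as soon as $|S_i|>k_i$ or $k_i=1$. By~\eqref{eq:mono}, we have $\|G_i\|\le c(2k_i+o)$ and
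\begin{equation}\label{eq:Si}
|S_i|\le5o+\eta c(2k_i+o).
\end{equation}

Let $j$ be the last index with $|S_j|\le k_j$; the index $0$ has this property. We lift $S_j$ to $G$ and return the result. In particular $o\le k_j$, so the size of each $G_i$ with $i\ge1$ is $\Oh(k_i)$, and the total time is linear.

If $k_j=1$, then $k_j\le o$. Otherwise $|S_{j+1}|>k_{j+1}$, and \eqref{eq:Si} gives $k_{j+1}<\frac{21}{4}o+\frac12k_{j+1}$. In both cases $k_j\le21o$. Using \eqref{eq:Si} again, we get $|S_j|\le(5+43\eta c)o\le(5+\eps)o$.
\end{proof}

\section{The size of the obstructions}\label{sec:obs}

As in~\cite{GPRTW}, the upper bound follows because the kernel is an immersion of the input.

\begin{proof}[Proof of the last part of Theorem~\ref{thm:ker}]
Let $G\in\obs_k(\F)$ have an edge $e$. Then $\OPT(G-e)\le k$, so $\OPT_W(G)\le\OPT(G)\le k+1$ for a planar subcubic $W\in\F$. Theorem~\ref{thm:general} gives an immersion $G'$ of $G$ with $\OPT(G')>k$ and $\|G'\|\le2c(k+1)$. By minimality, $G'$ is isomorphic to $G$. We may thus take $c_\F=2c$.
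\end{proof}

For the lower bound we overlay many drawings of one graph, as in the classical counterexample to the Erd\H{o}s--P\'osa property for non-planar minors~\cite{RS5}. We use the fact that an $n$-vertex graph on a fixed orientable surface can be made planar by deleting $\Oh(\sqrt n)$ vertices~\cite{DV}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
In a model inside a subcubic graph, a vertex that is interior to one path is interior to no other, and it can only be the branch vertex of a vertex of degree at most one. Hence, for every surface, the subcubic graphs embeddable in it are closed under taking immersions. In particular, all planar subcubic graphs are $\F$-free.

Let $H\in\F$ be subcubic, and let $\Sigma$ be an orientable surface in which it embeds. Draw $2k+1$ embedded copies of $H$ in $\Sigma$ in general position. Turn each crossing into a vertex of degree four, and split this vertex, within the surface, into two adjacent vertices of degree three. The resulting graph is subcubic and embeds in $\Sigma$. It contains $2k+1$ models of $H$ such that every edge is in at most two of them. So it has no solution of size $k$, and it contains some $G\in\obs_k(\F)$ as an immersion.

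The graph $G$ is also subcubic and embeds in $\Sigma$. Ignoring isolated vertices, we can make it planar, and so $\F$-free, by deleting the edges at $\Oh(\sqrt{\|G\|})$ vertices. Thus $k<\OPT(G)=\Oh(\sqrt{\|G\|})$.
\end{proof}

\section{A kernelization lower bound}\label{sec:lower}

Given a graph $G$ with a set of terminals, consider the colourings of $V(G)$ by terminals in which each terminal gets its own colour. The \emph{cost} of a colouring is the number of edges whose ends have different colours, and $\mc(G)$ is the minimum cost. \textsc{Edge Multiway Cut} asks whether $\mc(G)\le k$. It is NP-hard already for three terminals~\cite{DJPSY}. Theorem~\ref{thm:lower}(b) follows at once from the two lemmas below. Of the earlier constants, only $h$ keeps its meaning in this section.

\subsection{From multiway cuts to immersions}

\begin{lemma}\label{lem:ppt}
Let $\F$ be as in Theorem~\ref{thm:lower}(b). An instance $(G,k)$ of \textsc{Edge Multiway Cut} with $\tau\ge2$ terminals can be turned in polynomial time into an equivalent instance $(G',h\tau^2k)$ of \FID.
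\end{lemma}
\begin{proof}
Choose $H\in\F$ with the fewest vertices of degree at least four, and let $p\ge2$ be their number. Put $a=h\tau^2$ and $k'=ak$. First replace every edge by $a$ parallel edges, which multiplies $\mc$ by $a$.

Next replace each non-terminal vertex $v$ of degree $n\ge4$ by a gadget. It consists of $2n$ disjoint paths on $n$ vertices, called rows and columns, and of an edge from the $j$-th vertex of row $i$ to the $i$-th vertex of column $j$, for all $i,j\le n$. The $i$-th edge formerly at $v$ now ends at the first vertex of row $i$. All gadget vertices have degree at most three.

This step preserves $\mc$, because a gadget can be made monochromatic at no extra cost. If every column contains a bichromatic edge, any single colour will do. Otherwise use the colour of a monochromatic column. Each outer edge whose end changes colour is then paid for by a bichromatic edge on the path that leads from this end along its row to that column.

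Finally, for every terminal $x$, add $p-2$ vertices joined to $x$ by $k'+h$ parallel edges each, and $k'+h$ vertices joined to $x$ by three parallel edges each. The resulting graph $G'$ has $\mc(G')=a\cdot\mc(G)$.

If $\mc(G)\le k$, then at most $k'$ deletions separate all terminals of $G'$. Every component then has at most $p-1$ vertices of degree at least four. Since the members of $\F$ are connected, the graph is $\F$-free.

Conversely, let $S$ be a solution for $G'$ with $|S|\le k'$. Suppose that two terminals $x,y$ are joined by $h$ edge-disjoint paths in $G'-S$. Map the $p$ vertices of $H$ of degree at least four to $x$, $y$, and the first $p-2$ vertices added at $x$. Map the other vertices of $H$ to vertices whose three edges to $x$ avoid $S$. The image of every vertex $v$ of $H$, unless it is $x$, has $\deg_H(v)$ paths to $x$, and all these paths can be chosen edge-disjoint. Joining them at $x$ gives a model of $H$, a contradiction. By Menger's theorem, any two terminals are thus separated in $G'-S$ by fewer than $h$ edges. Hence $a\cdot\mc(G)<k'+h\tau^2=a(k+1)$, and $\mc(G)\le k$.
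\end{proof}

\subsection{Composing three-terminal cuts}

We use the following theorem of Bodlaender, Jansen, and Kratsch~\cite{BJK}, which builds on~\cite{DvM}. Suppose that the instances of an NP-hard problem carry a polynomial-time equivalence relation with $n^{\Oh(1)}$ classes on instances of size at most $n$. Suppose also that any $\nu$ equivalent instances of size at most $n$ can be combined in polynomial time into one instance of a parameterized problem, with parameter at most $\sqrt\nu\cdot n^{\Oh(1)}$, that is a YES-instance exactly when one of them is. Then the latter problem has no compression to $\Oh(k^{2-\eps})$ bits, unless $\collapse$.

We place the instances in the upward triangles of a triangular grid. This arrangement is familiar from Sperner-type labelling problems; see~\cite{MV}.

\begin{lemma}\label{lem:compose}
For no $\eps>0$ does \textsc{Edge Multiway Cut} with three terminals admit a polynomial-time compression to $\Oh(k^{2-\eps})$ bits, unless $\collapse$.
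\end{lemma}
\begin{proof}
We compose the problem, restricted to $k\le\|G\|$, into itself. Let $a_i$ be the minimum size of a cut separating terminal $i$ from the other two. Call instances equivalent if they agree on $(k,a_1,a_2,a_3)$. In each of $\nu$ given equivalent instances, add $a_l$ edges between terminals $i$ and $j$ for each of the three choices of $l$, where $\{i,j,l\}=\{1,2,3\}$. Now separating any terminal from the other two costs exactly $A=a_1+a_2+a_3$. The value of $\mc$ has grown by $A$, and it lies between $A$ and $2A$.

Let $\Delta_j$ be the set of vectors in $\mathbb Z_{\ge0}^3$ with coordinate sum $j$, and let $e_1,e_2,e_3$ be the unit vectors. Choose $q\ge2$ with $|\Delta_{q-1}|\ge\nu$ and $q=\Oh(\sqrt\nu)$. The elements of $\Delta_{q-1}$ are called \emph{cells}. Assign to each cell $x$ a copy $G_x$ of one of the modified instances, using each at least once, and let $B_x=\mc(G_x)$.

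The composed graph $G$ has three terminals and a vertex for each element of $\Delta_{q-2}$. For every cell $x$ we add $G_x$ and identify its $i$-th terminal with $x-e_i$. If $x_i=0$, then $x-e_i$ stands for terminal $i$ of $G$. Once the three vertices $x-e_i$ are coloured, the least possible cost inside $G_x$ is $0$, $A$, or $B_x$, according to whether they show one, two, or three colours. We prove that
\begin{equation}\label{eq:mc}
\mc(G)=(2q-2)A+\min_xB_x.
\end{equation}
Then $(G,(2q-1)A+k)$ is the required instance.

For the upper bound, fix a cell $u$, and give $v\in\Delta_{q-2}$ the least colour $i$ with $v_i<u_i$. The cell $u$ shows three colours. Consider a cell $x\ne u$.
\begin{itemize}
\item If $x_1<u_1$, then $x$ shows only colour $1$, unless $x_2=0$ or $x_3=0$. These two cases exclude each other, and they give $2u_1$ cells with two colours.
\item If $x_1=u_1$, then $x-e_2$ and $x-e_3$ both have colour $2$ when $x_2<u_2$, and both have colour $3$ when $x_2>u_2$. This gives $q-1-u_1$ cells with two colours.
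\item If $x_1>u_1$, then colour $1$ does not appear. Only colour $3$ appears if $x_2>u_2$, and only colour $2$ if $x_2<u_2$ and $x_3>0$. This leaves the $q-1-u_1$ cells with $x_2=\min(u_2,q-1-x_1)$.
\end{itemize}
Extending the colouring optimally to the graphs $G_x$ therefore costs at most $(2q-2)A+B_u$.

For the lower bound, take any colouring $\chi$, and identify the colours with the non-zero elements $g_1,g_2,g_3$ of $\mathbb Z_2^2$. Form a bipartite graph on $\Delta_{q-1}\cup\Delta_q$ by joining each cell $x$ to the three nodes $x+e_i$. Give the edge from $x$ to $x+e_i$ the value $\chi(x-e_j)+\chi(x-e_l)$, where $\{i,j,l\}=\{1,2,3\}$. The values at a cell sum to zero. At $y\in\Delta_q$ they sum to
\[
\sum_{i:\,y_i>0}\ \sum_{j\ne i}\chi(y-e_i-e_j).
\]
If $y$ has at least two positive coordinates, the terms cancel in pairs; when $y_j=0$, both terms with this $j$ equal $g_j$. At the corner $qe_i$ the sum is $g_j+g_l=g_i$.

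In each component of the subgraph of non-zero edges, the sums at the nodes add up to zero. No non-empty proper subset of $\{g_1,g_2,g_3\}$ sums to zero, so one component contains all three corners. Corners have degree one. This component therefore contains three paths that lead from a common centre to the corners and are otherwise disjoint. Each cell on these paths shows at least two colours, and so costs at least $A$.

Passing through a cell changes each coordinate of a node of $\Delta_q$ by at most one. If the centre is $y\in\Delta_q$, the paths contain at least $\sum_i(q-y_i)=2q$ cells, and the cost is at least $2qA\ge(2q-2)A+\min_xB_x$. If the centre is a cell $x$, then all three of its edges are non-zero, so it shows three colours and costs at least $B_x$. The paths contain at least $\sum_i(q-x_i-1)=2q-2$ further cells. This proves~\eqref{eq:mc}.
\end{proof}

\section{Conclusions}\label{sec:conc}

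Edge deletion to an immersion-closed class of bounded tree-cut width always has a linear kernel, and the kernel can be computed in linear time. Among the families that contain a subcubic graph, the obstructions have linear size exactly when some subcubic member is planar. Our constants are computable but very large, and we have not tried to optimize them. It would also be interesting to know whether the ratio $5+\eps$ can be lowered to the $3+\eps$ known for inputs of bounded degree~\cite{Gupta}.

We have not settled whether \FID{} has a \emph{polynomial} kernel for every $\F$. Lemma~\ref{lem:ppt} points to one difficulty. In \textsc{Edge Multiway Cut} we may discard components with at most one terminal, after which a YES-instance has at most $2k$ terminals. So a polynomial kernel for $\F=\{\theta_4\}$ or $\F=\{K_5\}$ would give one for \textsc{Edge Multiway Cut}, for which this question is still open~\cite{ESW}.

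\end{document}
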